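\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\boxtimes$}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfs}{\mathsf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Defocusing blow-up in a bounded domain]{The defocusing cubic Schr\"odinger equation in a chain of resonant rooms: blow-up in finite time}
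\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t+\Delta u=|u|^2u$ with the Dirichlet condition in a bounded domain of $\R^3$. It is defocusing and energy-subcritical, and it is locally well posed in the domain of the Laplacian whatever the geometry. We show that its solutions need not be global. We construct a domain whose boundary is smooth except at one point, and a strong solution of arbitrarily small energy which becomes unbounded in finite time. The domain behaves like a chain of weakly coupled rooms of decreasing size. In each room a four-wave resonance moves half of the mass to a higher frequency, while a side tunnel carries away the other half and makes the transfer irreversible. The reduction to amplitude equations is justified by a bound on the Laplacian of the remainder which holds up to the blow-up time.
\end{abstract}

\maketitle

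\section{Introduction.}

\subsection{Global regularity for the defocusing equation.}
Let $\Om\subset\R^3$ be a bounded domain. We consider the problem
\begin{equation}\label{NLS}
iu_t+\Delta u=|u|^2u\ \mbox{ in }\Om,\qquad u=0\ \mbox{ on }\partial\Om,\qquad u(0)=u_0 .
\end{equation}
The mass $\int|u|^2$ and the energy $\int\frac12|\nabla u|^2+\frac14|u|^4$ are conserved. They control the $H^1$ norm, which is half a derivative more than the scaling of the equation requires. If $u_0\in H^1_0(\Om)$ and $\Delta u_0\in L^2(\Om)$, then \eqref{NLS} has a unique strong solution for a short time, with no assumption on $\partial\Om$. The question is whether this solution is global.

For smooth planar domains the answer is yes, by the theorem of Brezis and Gallouet \cite{BG}. In dimension three it is yes in the whole space \cite{GV,Kato}, on the torus \cite{Bou} and on closed manifolds \cite{BGT}. These three-dimensional results rest on dispersive estimates, and much less is available in bounded domains. Anton \cite{Ant} treated radial data in a ball, and Planchon \cite{Pla} proved local well-posedness in a Besov subspace of $H^1_0$ for smooth domains. For the theory in arbitrary domains, where weak solutions exist globally by compactness, we refer to \cite[Chap.\,3]{Caz} and \cite{Hay}. To our knowledge, it has remained open whether strong solutions are global in every bounded domain of $\R^3$. We prove that they are not.

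The examples of blow-up for defocusing Schr\"odinger equations that we know of are energy-supercritical. They are due to Tao \cite{TaoNLS} for systems, to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} in dimensions at least five, and recently to OpenAI \cite{OAI} on a twelve-dimensional torus. In the subcritical case, resonances are known to produce growth of Sobolev norms over long or infinite times \cite{CKSTT,HPTV}, and cascades in finite time occur in some model resonant systems \cite{BiGe}. For the planar Euler equation, another globally regular problem, Kiselev and Zlato\v{s} \cite{KZ} showed that isolated singular points of the boundary can cause blow-up.

\subsection{Cascades in designed geometries.}
Tao \cite{TaoNS} obtained blow-up for an averaged Navier--Stokes equation by designing the nonlinearity so that each scale hands its energy to the next one after a delay. Chains of instabilities running from small to large scales are used in \cite{Pal,HQSZ} to prove non-uniqueness. Here the equation is left untouched and we design the domain.

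Our $n$th room has size $r_n=R^{-n}$ and carries three modes, a pump, a signal and an idler, whose frequencies satisfy $2\om_{\sfp}=\om_{\sfs}+\om_{\sfq}$. The signal of one room is linearly coupled to the pump of the next one. If the pump is completely converted, the signal receives half of its mass. After $n$ steps $|u|^2$ is then of order $2^{-n}r_n^{-3}$, which grows as soon as $R>2^{1/3}$.

There are two difficulties. First, resonant exchange between three modes is reversible, and it is detuned by the nonlinear frequency shifts. We therefore let the idler escape into a long tunnel. The exchange then obeys a monotone law which does not see the phases, a finite dimensional version of the nonlinear Fermi golden rule of Sigal \cite{Sig} and Soffer and Weinstein \cite{SW}. Second, all the other modes have to be controlled without Strichartz estimates while $\int\|u\|_{\infty}^2\,dt$ diverges. We take $R$ close to $2^{1/3}$, so that the nonlinear rates grow much more slowly than the frequencies, and we use a modified energy for the time derivative of the remainder, in the spirit of \cite{PTV}. The walls and potentials needed in the construction are imitated by many small holes. This is the classical crushed ice effect \cite{RT,CM}, which we use in the form given in \cite{DMM}.

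\subsection{Outline of the paper.}
Section \ref{secSetting} contains the statement of the main result, Theorem \ref{thMain}, and the description of the rooms. In Section \ref{secCascade} we state the amplitude equations and deduce the theorem from them. The domain and its approximate eigenfunctions are constructed in Section \ref{secDomain}, and the amplitude equations are justified in Section \ref{secJustif}. We finish with a few comments on what remains open.

\section{Setting of the problem.}\label{secSetting}

\subsection{Notation and main result.}
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and the norm of $L^2$, and $\|\cdot\|_G$ for the norm of $L^2(G)$. Functions are extended by zero. Let $f(u)=|u|^2u$, and let $A=-\Delta$ with domain $D(A)=\{z\in H^1_0(\Om):\Delta z\in L^2(\Om)\}$. The next statement is classical. We recall its proof in \S\ref{secLocal} to make clear that it needs no regularity of $\Om$.

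\begin{proposition}\label{propLocal}
Let $\Om\subset\R^3$ be a bounded domain. Then $D(A)\subset L^\infty(\Om)$, and for $u_0\in D(A)$ the problem \eqref{NLS} has a unique maximal solution
$u\in C([0,T^*);D(A))\cap C^1([0,T^*);L^2(\Om))$. If $T^*<\infty$, then
\begin{equation}\label{blow}
\lim_{t\to T^*}\|\Delta u(t)\|=\infty\qquad\mbox{and}\qquad\int_0^{T^*}\|u(t)\|_{\infty}^2\,dt=\infty .
\end{equation}
\end{proposition}

\begin{theorem}\label{thMain}
For every $\eps>0$ there exist a bounded domain $\Om\subset\R^3$, whose boundary is of class $C^\infty$ away from the origin, and a function $u_0\in D(A)\cap C^\infty(\overline\Om\setminus\{0\})$ with $\|u_0\|_{H^1}\le\eps$, such that $T^*\le\eps$. In particular \eqref{blow} holds. Moreover $|u(t,x)|\le C|x|^{-\eps}$ for $t<T^*$, so that the solution blows up at the origin only.
\end{theorem}

\subsection{The rooms.}
Let $Q=(0,\pi/\sqrt8)\times(0,\pi)\times(0,\pi/2^{1/4})$. The following lemma is proved in \S\ref{secRoom}.

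\begin{lemma}\label{lemRoom}
For every $R$ close enough to $2^{1/3}$ there is a positive potential $V_Q$, which is a linear combination of Neumann eigenfunctions of $Q$, with the following property. The Dirichlet operator $-\Delta+V_Q$ in $Q$ has three simple eigenvalues $9<\mu_{\sfq}<\mu_{\sfp}<\mu_{\sfs}$, with real normalised eigenfunctions $\sfq,\sfp,\sfs$, such that
\begin{enumerate}
\item[(i)] $2\mu_{\sfp}=\mu_{\sfs}+\mu_{\sfq}$, $\ \mu_{\sfs}=R^2\mu_{\sfp}$ and $\kappa:=\int_Q\sfp^2\sfs\,\sfq\ne0$;
\item[(ii)] if $\mu_1,\mu_2\in\{\mu_{\sfq},\mu_{\sfp},\mu_{\sfs}\}$ and if $\mu_3,\mu_4$ are eigenvalues with $\mu_1+\mu_2=\mu_3+\mu_4$, then $\mu_3,\mu_4\in\{\mu_{\sfq},\mu_{\sfp},\mu_{\sfs}\}$.
\end{enumerate}
\end{lemma}

We take $R$ slightly larger than $2^{1/3}$, so that $\sigma=3-\ln2/\ln R$ is small and positive. For $n\ge n_0$ we set
\[
r_n=R^{-n},\qquad \la_n=2^{-n}r_n^{-3}=r_n^{-\sigma},\qquad L_n=\la_n^3,\qquad K_n=\lceil\la_n^{2.4}\rceil .
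\]
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\sigma$, but not on $n$, $n_0$ or the time. The symbol $o(1)$ refers to the limit $n_0\to\infty$ and is uniform in $n\ge n_0$. We write $O_*(r_n^a)$ for $O(\la_n^Cr_n^a)$, where the exponent $C$ is \emph{independent of $\sigma$}. Finitely many such exponents occur. We fix $\sigma<10^{-2}$ so small that $C\sigma\le1/10$ for all of them, and then we take $n_0$ large.

Level $n$ consists of the following open boxes, called \emph{rooms}:
\begin{itemize}
\item a translate $Q_n$ of $r_nQ$;
\item if $n>n_0$, a box $C_n$ of size $L_nc_n\times c_n\times c_n$;
\item boxes $B_{n,1},\dots,B_{n,K_n}$ of size $b_n\times L_nb_n\times b_n$.
\end{itemize}
The numbers $b_n,c_n\in[2r_n,3r_n]$ are chosen in \S\ref{secGaps}. The boxes $Q_{n_0},C_{n_0+1},Q_{n_0+1},\dots$ are centred on the positive $x_1$-axis, each one touches the next, and they accumulate at the origin. The boxes $B_{n,j}$ are stacked in the $x_2$-direction above the centre of the upper face of $Q_n$. They form the side tunnel. All the rooms are disjoint, and $|x|=O_*(r_n)$ on level $n$.

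We define a potential $V$ on the rooms. In $Q_n$ it is the rescaled copy $r_n^{-2}V_Q$ of $V_Q$. In $C_n$, respectively $B_{n,j}$, it is the constant for which the first Dirichlet eigenvalue of $-\Delta+V$ equals $\mu_{\sfp}r_n^{-2}$, respectively $\mu_{\sfq}r_n^{-2}$. Since $\pi^2/2<9$, we have $V\gtrsim r_n^{-2}$ on level $n$. In each room we fix a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta+V$, made of products of sines in $C_n$ and $B_{n,j}$. Its elements $e$ are called \emph{modes}, and $\om_e$ is the eigenvalue of $e$.

Let $\sfp_n,\sfs_n,\sfq_n$ be the normalised copies of $\sfp,\sfs,\sfq$ in $Q_n$, and let $\mathsf c_n,\mathsf b_{n,j}$ be the ground states of $C_n,B_{n,j}$. These modes are called \emph{sites}. They are grouped into the ordered \emph{classes}
\[
\cX_{n_0}=(\sfp_{n_0}),\qquad\cX_n=(\sfs_{n-1},\mathsf c_n,\sfp_n)\quad(n>n_0),\qquad
\cY_n=(\sfq_n,\mathsf b_{n,1},\dots,\mathsf b_{n,K_n}).
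\]
Since $\mu_{\sfs}=R^2\mu_{\sfp}$, all the sites of a class have the same eigenvalue. They will be coupled by real symmetric tridiagonal matrices $H^X_n$ and $H^Y_n$, which have zero diagonal and whose $j$th off-diagonal entries have the moduli
\begin{equation}\label{hop}
\la_n^{1.1}\quad\mbox{for }H_n^X,\qquad\qquad\sqrt{j(K_n+1-j)}\quad\mbox{for }H_n^Y .
\end{equation}
Up to a change of signs of the basis vectors, $H^Y_n$ is the spin matrix used in \cite{CDEL}: it generates the $K_n$th symmetric tensor power of $\exp\big(-it\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\big)$. Writing $\mathbf 1_e$ for the basis vector attached to $e$, we thus have
\begin{equation}\label{kernel}
\ip{e^{-itH^Y_n}\mathbf 1_{\sfq_n}}{\mathbf 1_{\sfq_n}}=(\cos t)^{K_n}.
\end{equation}

\section{The cascade.}\label{secCascade}

\subsection{The amplitude equations.}
In Section \ref{secDomain} we construct a domain $\Om$ as in Theorem \ref{thMain}. It is covered by the sets $\Om_n$ of its points lying within distance $r_n$ of level $n$. For every site $e$ we also construct a real function $\ph_e\in D(A)$ close to $e$. We take
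\begin{equation}\label{data}
u_0=2^{-n_0/2}\ph_{\sfp_{n_0}}+\sum_{n>n_0}2^{-n/2}\delta_n\ph_{\sfp_n},\qquad\delta_n=r_n^{0.6},
\end{equation}
and we set
\[
T=\sum_{n\ge n_0}\la_n^{-0.75}=o(1),\qquad \eta_n=r_n^{0.9}.
\]
The solution $u$ is described by the amplitudes $a_e=\ip{u}{\ph_e}$, which we normalise as follows:
\[
\widehat X_n=\big(2^{n/2}e^{i\om_et}a_e\big)_{e\in\cX_n},\qquad
\widehat Y_n=\big(2^{(n+1)/2}e^{i\om_et}a_e\big)_{e\in\cY_n}.
\]

\begin{proposition}\label{propRed}
We have $u_0\in D(A)\cap C^\infty(\overline\Om\setminus\{0\})$ and $\|u_0\|_{H^1}=o(1)$. For $t\in[0,T]\cap[0,T^*)$ we have $|u|\lesssim\la_n^{1/2}$ in $\Om_n$, and there are $C^1$ functions $X_n=\widehat X_n+O(\eta_n)$ and $Y_n=\widehat Y_n+O(\eta_n)$ such that
\begin{gather}
|X_n|+|Y_n|\lesssim\min\big(1,\ r_n^{0.4}(1+\|Au\|)\big),\label{tail}\\
|X_{n_0}(0)|=1+o(1),\qquad |X_n(0)|=(1+o(1))\delta_n\quad(n>n_0),\qquad Y_n(0)=O(\eta_n).\label{init}
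\end{gather}
If $p_n,s_n,q_n$ denote their components along $\sfp_n,\sfs_n,\sfq_n$, then
\begin{equation}\label{ODE}
\begin{aligned}
iX_n'&=(H^X_n+D^X_n)X_n+\kappa\la_{n-1}\,p_{n-1}^2\bar q_{n-1}\mathbf 1_{\sfs_{n-1}}+\kappa\la_n\,\bar p_ns_nq_n\mathbf 1_{\sfp_n}+O(\eta_n),\\
iY_n'&=(H^Y_n+D^Y_n)Y_n+\kappa\la_n\,p_n^2\bar s_n\mathbf 1_{\sfq_n}+O(\eta_n),
\end{aligned}
\end{equation}
the term with index $n_0-1$ being absent. Here $D^X_n(t)$ and $D^Y_n(t)$ are real diagonal matrices of size $O(\la_n)$, and all the entries of $D^Y_n$ but the first are $O(\la_n^{-2})$.
\end{proposition}

The proof is postponed to Section \ref{secJustif}. We first show that \eqref{ODE} forces blow-up.

\subsection{The golden rule.}
Set $F_n=\kappa\la_np_n^2\bar s_n$, $\Pi_n=2\im(F_n\bar q_n)$, $\Pi_{n_0-1}=0$ and
\[
S_n=\sum_{m\ge n}|X_m|^2,\qquad M_n(t)=\max_{[0,t]}S_n .
\]
By \eqref{ODE} we have $(|X_n|^2)'=\Pi_{n-1}-\Pi_n+O(\eta_n|X_n|)$. The bound \eqref{tail} allows us to sum these identities, and we obtain
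\begin{equation}\label{mass}
S_n'=\Pi_{n-1}+O(\eta_nS_n^{1/2}),\qquad(|Y_n|^2)'=\Pi_n+O(\eta_n|Y_n|).
\end{equation}
From \eqref{init} we have $\eta_n\lesssim r_n^{0.3}M_{n+1}^{1/2}$. Hence \eqref{mass} gives
\begin{equation}\label{mass2}
S_{n_0}=1+o(1),\qquad |Y_n|^2\le(1+o(1))M_{n+1}.
\end{equation}
Let $m_n(t)=\int_0^t(\cos t')^{K_n}dt'$. For $t\le1$ we have $0\le m_n\lesssim\la_n^{-1.2}$, and $m_n(t)\gtrsim\la_n^{-1.2}$ if $t\ge\la_n^{-1.2}$.

\begin{lemma}\label{lemFGR}
For $n\ge n_0$ we have
\begin{equation}\label{FGR}
S_{n+1}'=2\kappa^2\la_n^2\,m_n\,|p_n|^4|s_n|^2+O\big((\la_n^{0.7}M_n^2+\la_n^{-1})M_{n+1}\big).
\end{equation}
In particular,
\begin{equation}\label{upper}
|S_{n+1}'|\lesssim(\la_n^{0.8}M_n^2+\la_n^{-1})M_{n+1},\qquad
M_{n+1}(t)\lesssim\delta_n^2\exp\Big(C\la_n^{0.8}\int_0^tM_n^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We apply Duhamel's formula to the equation for $Y_n$. By \eqref{kernel}, \eqref{init} and \eqref{mass2},
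\[
q_n(t)=-i\int_0^t\cos^{K_n}(t-t')\big(F_n+O(\la_n)q_n\big)(t')\,dt'+O(\la_n^{-2}M_{n+1}^{1/2}).
\]
Since $|F_n|\lesssim\la_nM_nM_{n+1}^{1/2}$ and $\la_nm_n=o(1)$, this yields $|q_n|\lesssim(\la_n^{-0.2}M_n+\la_n^{-2})M_{n+1}^{1/2}$. Next, \eqref{ODE} shows that $|p_n'|\lesssim\la_n^{1.1}M_n^{1/2}$ and $|s_n'|\lesssim\la_n^{1.1}M_{n+1}^{1/2}$, so that $|F_n'|\lesssim\la_n^{2.1}M_nM_{n+1}^{1/2}$. As $\int_0^1t(\cos t)^{K_n}dt\lesssim\la_n^{-2.4}$, replacing $F_n(t')$ by $F_n(t)$ in the integral gives
\[
q_n=-im_nF_n+O\big((\la_n^{-0.3}M_n+\la_n^{-2})M_{n+1}^{1/2}\big).
\]
Inserting this in \eqref{mass} we get \eqref{FGR}. The first bound in \eqref{upper} follows, and the second one is Gronwall's lemma.
\end{proof}

\subsection{Passing from one level to the next.}
Put $\theta_n=\la_n^{-0.01}$.

\begin{lemma}\label{lemStep}
Assume that $T^*>T$. Then for every $n\ge n_0$ there is a time $\tau_n\le\sum_{m=n_0}^{n-1}\la_m^{-0.75}$ such that
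\begin{equation}\label{ind}
S_n(\tau_n)\ge\theta_n,\qquad\la_n^{0.8}\int_0^{\tau_n}M_n^2\le\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
We take $\tau_{n_0}=0$ and argue by induction. If \eqref{ind} holds, then \eqref{upper} and the sign of the main term in \eqref{FGR} give, respectively,
\begin{equation}\label{start}
M_{n+1}(\tau_n)<\delta_n,\qquad S_{n+1}(\tau_n)\ge(1-o(1))M_{n+1}(\tau_n).
\end{equation}
Let $I=[\tau_n,\tau]$ be the largest interval of length at most $\la_n^{-0.75}$ on which $S_{n+1}\le\theta_{n+1}$ and $M_{n+2}\le\delta_n$.

\smallskip
\noindent\textbf{Step 1. Lower bounds on $I$.}
By \eqref{FGR} at level $n-1$, the function $S_n$ decreases on $I$ by at most $O(\la_n^{-0.05})=o(1)\theta_n$. For $n=n_0$ we use \eqref{mass2} instead. Since $\theta_{n+1}/\theta_n$ is a constant smaller than one,
\begin{equation}\label{low1}
|X_n|^2=S_n-S_{n+1}\gtrsim\theta_n\quad\mbox{on }I .
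\end{equation}
By \eqref{upper} at level $n+1$, we have $|S_{n+2}'|\lesssim(\la_n^{0.8}\delta_n+\la_n^{-1})M_{n+1}$ on $[0,\tau]$. Moreover $S_{n+2}(0)=(R^{-1.2}+o(1))S_{n+1}(0)$ and $R^{-1.2}<0.76$. Therefore $S_{n+2}\le0.8\,M_{n+1}$ on $I$. Call $t\in I$ \emph{good} if $S_{n+1}(t)\ge0.9\,M_{n+1}(t)$. At a good time,
\begin{equation}\label{low2}
|X_{n+1}|^2\ge0.1\,M_{n+1}.
\end{equation}

\noindent\textbf{Step 2. Growth.}
Let $t$ be good, let $\ell=\la_n^{-1.1}$ and suppose that $t+\ell\in I$. On $[t,t+\ell]$ we have $M_{n+1}=(1+o(1))M_{n+1}(t)$ by \eqref{upper}. It follows from \eqref{ODE}, \eqref{mass2}, \eqref{low1} and \eqref{low2} that
\[
X_m(t+\ell y)=e^{-iy\ell H^X_m}X_m(t)+o(1)|X_m(t)|,\qquad 0\le y\le1,\quad m=n,n+1 .
\]
The matrices $\ell H_n^X$ and $\ell H^X_{n+1}$ belong to a fixed finite set, and the first and last basis vectors are cyclic for them. So, for $\xi\neq0$, the first and last components of $e^{-iy\ell H^X_m}\xi$ are non-zero analytic functions of $y$, and so is any product of such functions. By compactness of the unit spheres,
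\[
\int_{t+\ell/2}^{t+\ell}|p_n|^4|s_n|^2\gtrsim\ell\,|X_n(t)|^4|X_{n+1}(t)|^2\gtrsim\ell\,\theta_n^2M_{n+1}(t).
\]
Since $\la_n^{0.8}\theta_n^2=\la_n^{0.78}$ dominates $\la_n^{0.7}$, we deduce from \eqref{FGR} that
\begin{equation}\label{growth}
S_{n+1}(t+\ell)-S_{n+1}(t)\gtrsim\ell\,\la_n^{0.8}\theta_n^2\,M_{n+1}(t).
\end{equation}
By \eqref{FGR} again, $S_{n+1}\le S_{n+1}(t+\ell)+o(1)M_{n+1}(t)$ on $[t,t+\ell]$. Hence $t+\ell$ is good.

\smallskip
\noindent\textbf{Step 3. End of the induction.}
The time $\tau_n$ is good by \eqref{start}, so \eqref{growth} holds on consecutive intervals of length $\ell$ starting from $\tau_n$. If $I$ had length $\la_n^{-0.75}$, the function $S_{n+1}$ would reach $c\,\delta_n^2\exp(c\la_n^{0.03})>1$, which is impossible. Summing \eqref{growth} gives $\la_n^{0.8}\theta_n^2\int_IM_{n+1}\lesssim\theta_{n+1}$. Since $M_{n+1}\le\theta_{n+1}$ on $I$ and $M_{n+1}\le\delta_n$ before, we obtain
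\[
\la_{n+1}^{0.8}\int_0^\tau M_{n+1}^2\lesssim1 .
\]
By \eqref{upper}, $M_{n+2}(\tau)\lesssim\delta_n^2$, which is smaller than $\delta_n$. The only remaining reason for $I$ to end at $\tau$ is that $S_{n+1}(\tau)=\theta_{n+1}$. Thus \eqref{ind} holds at level $n+1$ with $\tau_{n+1}=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
If $T^*>T$, then $\|Au\|$ is bounded on $[0,T]$, and \eqref{tail} gives $S_n\le Cr_n^{0.8}$ there. For large $n$ this contradicts $S_n(\tau_n)\ge\theta_n=r_n^{\sigma/100}$. Hence $T^*\le T$. In $\Om_n$ we have $|x|\lesssim r_n^{1/2}$, so that $|u|\lesssim r_n^{-\sigma/2}\lesssim|x|^{-\sigma}$. It remains to take $\sigma\le\eps$ and $n_0$ large.
\end{proof}

\section{Construction of the domain.}\label{secDomain}

\subsection{The resonant room.}\label{secRoom}
\begin{proof}[Proof of Lemma \ref{lemRoom}]
Let $\xi\in(0,\pi)^3$ be the coordinates in $Q$ obtained by stretching the three axes. Without potential, the eigenfunctions are $\prod_j\sin(k_j\xi_j)$ and the eigenvalues are $8k_1^2+k_2^2+\sqrt2\,k_3^2$. The \emph{main} indices
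\[
(1,1,1),\qquad(2,3,1),\qquad(3,1,1)
\]
give the simple eigenvalues $9+\sqrt2$, $41+\sqrt2$ and $73+\sqrt2$, which are in arithmetic progression. The corresponding $\kappa$ is not zero, because $\int_0^\pi\sin^2(2y)\sin(3y)\sin y\,dy=\pi/8$ and the two other factors are positive.

We now destroy the other resonances. For a main index $a$, let $V_a=-8\prod_j\cos(2a_j\xi_j)$. The matrix element of $V_a$ between the indices $k$ and $l$ equals $1$ if $k=l=a$. It vanishes unless $\{k_j,l_j\}=\{a_j+m_j,|a_j-m_j|\}$ for some integers $m_j\ge0$, $m_j\neq a_j$. If in addition $k$ and $l$ have the same eigenvalue, then $m_3=0$ and $8a_1m_1=a_2m_2$. For each of the three main indices this forces either $m=0$, that is $k=l=a$, or $m_2\ge16$, in which case the eigenvalue exceeds $289$.

Consequently the potential $t\sum_aV_a$ moves each main eigenvalue by $t+O(t^2)$, and every other eigenvalue below $200$ by $O(t^2)$. By the implicit function theorem, a change of size $O(t^2)$ in the coefficient of $V_{(2,3,1)}$ restores the arithmetic progression. Consider a combination $\mu_1+\mu_2-\mu_3-\mu_4$ in which $\mu_1,\mu_2$ are main and $\mu_3$ is not. It is negative if $\mu_3$ or $\mu_4$ exceeds $200$. Otherwise its derivative at $t=0$ is $1$ or $2$. So (ii) holds for a small fixed $t>0$, and still $\kappa\ne0$.

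Finally we add a constant to the potential. This only changes the ratio $\mu_{\sfs}/\mu_{\sfp}$ among the properties under consideration. The ratio passes through $2^{2/3}$ for a constant close to $12$, and then $V_Q>0$.
\end{proof}

\subsection{Low modes and spectral gaps.}\label{secGaps}
The operator $-\Delta+V_Q$ has $O(\Lambda^{3/2})$ eigenvalues below $\Lambda$. We can therefore choose $\Lambda_n\in[\la_n^{100},2\la_n^{100}]$ at distance $\gtrsim\la_n^{-50}$ from its spectrum. The modes of $Q_n$ with $\om_e<\Lambda_nr_n^{-2}$ which are not sites form a third class, $\cZ_n$. The \emph{low modes} of $Q_n$ are its sites and the elements of $\cZ_n$. The low modes of $C_n$ and $B_{n,j}$ are the eight products of sines with indices in $\{1,3\}^3$. Each level has $O_*(1)$ low modes. We need four properties.
\begin{enumerate}
\item[(a)] \emph{The product of three sites of a room of level $n$ is a combination of low modes of this room with coefficients $O(r_n^{-3})$, up to an error $O(r_n^{10})$ in $L^2$.} In $C_n$ and $B_{n,j}$ there is no error. In $Q$ the product extends by odd reflections to a smooth periodic function, so its eigenfunction expansion converges faster than any power of $\Lambda_n$.
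\item[(b)] \emph{The component $z^\sharp$ of $z\in H^1(Q_n)$ orthogonal to the low modes satisfies}
\[
\|z^\sharp\|_{Q_n}\lesssim\la_n^{-12}\big(\|z\|_{Q_n}+r_n\|\nabla z\|_{Q_n}\big).
\]
Indeed $H^1(Q)\subset H^{1/4}(Q)=D((-\Delta+V_Q)^{1/8})$.
\item[(c)] \emph{If $e_1,e_2$ are sites and $e_3,e_4$ are low modes of the same room, not both sites, then $|\om_{e_1}+\om_{e_2}-\om_{e_3}-\om_{e_4}|^{-1}=O_*(r_n^2)$.} In $Q_n$ this is Lemma \ref{lemRoom}\,(ii). In the other rooms the only site is the ground state, and the gap above it is $\gtrsim L_n^{-2}r_n^{-2}$.
\item[(d)] \emph{If $e$ belongs to one of the classes $\cX_n,\cY_n,\cZ_n$, and if $e'$ is a mode of the same or of an adjacent room which is not in this class, then $|\om_e-\om_{e'}|^{-1}=O_*(r_n^2)$.}
\end{enumerate}
Property (d) is obtained by choosing $b_n$ and $c_n$. The only case not covered by the simplicity of the sites and the choice of $\Lambda_n$ is that of a low mode $e$ of some $Q_m$ and an excited mode $e'$ of an adjacent box $C_n$ or $B_{n,1}$. Only $O_*(1)$ such pairs have comparable eigenvalues. The number $r_n^2\om_{e'}$ is a monotone function of $c_n/r_n$, or of $b_n/r_n$, with derivative of modulus $\gtrsim L_n^{-2}$. So it suffices to exclude from $[2,3]$ a set of measure less than one.

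\subsection{Permeable walls.}
Between two adjacent rooms we mark a \emph{window}, namely the disc of radius $r_n/10$ at the centre of the contact surface. Let $h\ge0$ be a function on the faces of the rooms, equal on each window to a multiple of a fixed rescaled bump function, and equal to zero elsewhere. For a function $\psi$ which is $H^2$ in each room, $[\partial\psi]$ denotes the sum of its two inward normal derivatives on a window. We call $\psi$ \emph{admissible} if it is supported in finitely many closed rooms, equals $h[\partial\psi]$ on both sides of each window, and vanishes on the rest of the faces. Given an additional potential $W$, we set $\cL\psi=(-\Delta+V+W)\psi$ in each room. By Green's formula, an admissible $\psi$ is the solution with right-hand side $\cL\psi$ of the variational problem associated with the form
\begin{equation}\label{form}
\int|\nabla z|^2+(V+W)|z|^2\,dx+\int_{\rm faces}h^{-1}|z|^2\,dS .
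\end{equation}
Here it is understood that $z=0$ on the part of the faces where $h=0$.

For two modes $e,e'$ of the same class, put
\[
H_{ee'}=\int Wee'\,dx-\int h\,[\partial e][\partial e']\,dS .
\]
This matrix is real and symmetric, and it is tridiagonal on $\cX_n$ and on $\cY_n$. Each window separates exactly one pair of consecutive sites of a class. Their normal derivatives do not vanish on it, as one sees from the main indices. We can thus normalise $h$ on each window so that \eqref{hop} holds, and then $h=O_*(r_n^3)$. Next we choose $W=O_*(1)$ to cancel $H_{ee}$ for all the sites. It is a constant in $C_n$ and in $B_{n,j}$, and a combination of the linearly independent functions $\sfp_n^2,\sfs_n^2,\sfq_n^2$ in $Q_n$. Note that $V+W\ge0$. This defines $H^X_n$ and $H^Y_n$.

\begin{lemma}\label{lemModel}
For each low mode $e$ of level $n$ there is a real admissible $\psi_e$, supported in the levels $n-1,n,n+1$, such that in $L^2$
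\begin{equation}\label{qm1}
\psi_e=e+O_*(r_n^2),\qquad(\cL-\om_e)\psi_e=O_*(1).
\end{equation}
If $e$ belongs to a class, then moreover, with a sum over this class,
\begin{equation}\label{qm2}
(\cL-\om_e)\psi_e=\sum_{e'}H_{ee'}\psi_{e'}+O_*(r_n^2).
\end{equation}
\end{lemma}

\begin{proof}
For a function $z$ which is smooth near the windows on each side, let $Ez$ be the extension of $h[\partial z]$ obtained by multiplying it by a smooth cut-off, at scale $r_n$, in the normal variable. Then $[\partial Ez]=0$. Since $h/r_n=O_*(r_n^2)$, the admissible function $e+Ee$ satisfies \eqref{qm1}.

Now let $e$ belong to a class. In the room of $e$ and in each adjacent room we solve
\[
(-\Delta+V-\om_e)z=-We+\sum_{e'}H_{ee'}e',\qquad z=h[\partial e]\ \mbox{ on the faces},
\]
with $z$ orthogonal to the class. By Green's formula, the definition of $H_{ee'}$ is exactly the compatibility condition. Subtracting $Ee$ and expanding in modes, we find a solution with $\|z\|=O_*(r_n^2)$, thanks to (d). The windows stay away from the edges, so elliptic regularity gives the same bound near them for $r_n^j\nabla^jz$, $j\le4$. Hence $\|Ez\|+r_n^2\|\Delta Ez\|=O_*(r_n^4)$. The function $\psi_e=e+z+Ez$ is admissible, and
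\[
(\cL-\om_e)\psi_e=\sum_{e'}H_{ee'}e'+Wz+(\cL-\om_e)Ez .
\]
This gives \eqref{qm1} and \eqref{qm2}.
\end{proof}

\subsection{Replacing walls and potentials by holes.}
Let $\Om^0\subset\{x_1>0\}$ be a connected open neighbourhood of the union of the closed rooms, with boundary smooth away from the origin, such that each of its points lies within distance $r_n$ of level $n$ for some $n$. We use the following theorem of Dal Maso and Malusa \cite{DMM}.

\smallskip
\emph{Let $\mathcal O\subset\R^3$ be bounded and open, and let $\nu\ge0$ be a finite measure with compact support in $\mathcal O$ which does not charge polar sets. There are finite unions $E_j$ of disjoint closed balls, contained in shrinking neighbourhoods of $\operatorname{supp}\nu$, such that for every $g\in L^2(\mathcal O)$ the solutions $z_j\in H^1_0(\mathcal O\setminus E_j)$ of $-\Delta z_j=g$ converge weakly in $H^1_0(\mathcal O)$ to the solution $z\in H^1_0(\mathcal O)\cap L^2(\nu)$ of $-\Delta z+\nu z=g$.}

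\begin{proposition}\label{propDomain}
There is a domain $\Om$, obtained by removing from $\Om^0$ disjoint closed balls which accumulate only at the origin, with the following property. For each low mode $e$ of level $n$ there is a real function $\ph_e\in D(A)\cap C^\infty(\overline\Om\setminus\{0\})$, vanishing outside $\Om_{n-1}\cup\Om_n\cup\Om_{n+1}$, such that
\[
\|\ph_e-\psi_e\|+\|A\ph_e-\cL\psi_e\|\le r_n^{10}.
\]
In particular \eqref{qm1} and \eqref{qm2} hold with $A,\ph_e$ in place of $\cL,\psi_e$.
\end{proposition}

\begin{proof}
Each $\psi_e$ meets finitely many levels, and each level is met by finitely many $\psi_e$. So every parameter below has only finitely many conditions to satisfy.

\smallskip
\noindent\textbf{Step 1.} Cut $\R^3$ into slabs by the planes $x_1=\rm const$ through the centres of the boxes $C_n$. Let $\nu_n$ be the measure $(V+W)\,dx+(h+\eps_n)^{-1}dS$ on the rooms and their faces, restricted to the points of the slab containing $Q_n$ which are at distance at least $\eps_n$ from the planes. These measures have disjoint compact supports. Put $\nu=\sum\nu_n$. Let $\mathcal O$ be a small neighbourhood of the support of $\psi=\psi_e$, and let $y\in H_0^1(\mathcal O)$ solve $(-\Delta+\nu)y=\cL\psi$. As the relevant $\eps_m$ decrease to zero, the corresponding forms increase to \eqref{form}, so $y\to\psi$ in $H^1$. Take $\chi_0\in C_c^\infty(\mathcal O)$ equal to $1$ near $\operatorname{supp}\psi$. Then $z=\chi_0y$ satisfies $z\to\psi$ and $(-\Delta+\nu)z\to\cL\psi$ in $L^2$. We fix the $\eps_m$ small enough.

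\smallskip
\noindent\textbf{Step 2.} Let $\mathcal O_m\Subset\Om^0$ be disjoint small neighbourhoods of the sets $\operatorname{supp}\nu_m$. Take $\chi,\chi'\in C_c^\infty(\mathcal O_m)$ with $\chi=1$ near $\operatorname{supp}\nu_m$ and $\chi'=1$ near $\operatorname{supp}\chi$. We apply the theorem above in $\mathcal O_m$ with $g=(-\Delta+\nu_m)(\chi z)\in L^2$, and we replace $z$ by $(1-\chi)z+\chi'z_j$. This function vanishes on $E_j$ and tends to $z$ in $L^2$. In $\mathcal O_m\setminus E_j$, minus its Laplacian equals $(-\Delta+\nu)z-[\Delta,\chi']z_j$. The last term tends to zero, since $z_j$ is harmonic and tends to zero near $\operatorname{supp}\nabla\chi'$. The volume of $E_j$ also tends to zero, because the limit solution for $g=1$ is positive. We do this for every $m$ with $j=j(m)$ large, and we remove all these balls from $\Om^0$.

\smallskip
\noindent\textbf{Step 3.} The resulting function $\widetilde\ph\in D(A)$ is approximated in $D(A)$ by functions $A^{-1}g$ with $g\in C_c^\infty(\Om)$, which are smooth up to $\partial\Om\setminus\{0\}$. We take $\ph_e=\chi_0A^{-1}g$. The cut-off produces an arbitrarily small error, by Caccioppoli's inequality, because $\widetilde\ph$ and $A\widetilde\ph$ are arbitrarily small outside $\operatorname{supp}\psi$.
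\end{proof}

\section{Justification of the amplitude equations.}\label{secJustif}

\subsection{Weighted estimates.}
For $z\in D(A)$, Kato's inequality gives $-\Delta|z|\le|Az|$ in $\R^3$. Hence, in any domain and for any $d>0$,
\begin{equation}\label{mean}
|z(x)|\le\frac1{|B(x,d)|}\int_{B(x,d)}|z|+Cd^{1/2}\|Az\| .
\end{equation}
Since the boxes $C_n$ are long, there is a positive Lipschitz function $\varrho=\varrho(x_1)$, comparable to $r_n$ on $\Om_n$, with $|\varrho'|=o(1)$.

\begin{lemma}\label{lemRellich}
We have $\|z/\varrho\|\lesssim\|\nabla z\|$ for $z\in H^1_0(\Om)$. For $z\in D(A)$,
\[
\|z/\varrho^2\|+\|\nabla z/\varrho\|+\|z/\varrho^{1/2}\|_\infty\lesssim\|Az\| .
\]
For a site $e$ of level $n$ we have $|\ph_e|\le|e|+O_*(r_n^{-1})$ pointwise.
\end{lemma}

\begin{proof}
The first bound is the Poincar\'e inequality in $x_3$, as $|x_3|\lesssim\varrho$ in $\Om$. Let $\varrho_\delta=\max(\varrho,\delta)$. Then
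\[
\|z/\varrho_\delta^2\|^2\lesssim\|\nabla(z/\varrho_\delta)\|^2=\re\ip{Az}{z/\varrho_\delta^2}+\|\varrho_\delta'z/\varrho_\delta^2\|^2 .
\]
We absorb the last term and let $\delta\to0$. This gives the two $L^2$ bounds. The uniform bound follows from \eqref{mean} with $d=\varrho(x)$. The bound for $\ph_e$ follows from \eqref{mean} with $d=r_n^2$ and from \eqref{qm1}.
\end{proof}

We have $2^{-n/2}=\la_n^{1/2}r_n^{3/2}$. So the $n$th term of \eqref{data} has norm $O(\la_n^{1/2}r_n^{0.1})$ in $D(A)$ for $n>n_0$, and the first one has norm $O(\la_{n_0}^{1/2}r_{n_0}^{1/2})$ in $H^1$. This proves the statements on $u_0$ in Proposition \ref{propRed}. Lemma \ref{lemRellich} also gives
\begin{equation}\label{tail2}
|\widehat X_n|+|\widehat Y_n|=O_*(r_n^{1/2})\|Au\| .
\end{equation}

\subsection{The remainder.}
Sums over $e$ without further indication run over all the sites. We write
\[
u=U+w,\qquad U=\sum_ea_e\ph_e,\qquad v=w_t .
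\]
The sites are orthonormal and $\sum_e\|\ph_e-e\|<\infty$. Together with \eqref{qm1}, this shows that $U$ and $w$ belong to $C(D(A))\cap C^1(L^2)$, like $u$. Let $d_e=(A-\om_e)\ph_e-\sum_{e'}H_{ee'}\ph_{e'}$, so that $\|d_e\|=O_*(r_n^2)$. Then
\begin{equation}\label{eqa}
ia_e'=\om_ea_e+\sum_{e'}H_{ee'}a_{e'}+\gamma_e,\qquad\gamma_e=\ip{f(u)}{\ph_e}+\ip{u}{d_e},
\end{equation}
and, $H$ being symmetric,
\begin{equation}\label{eqw}
iw_t=Aw+\Psi,\qquad\Psi=f(u)+\sum_e(a_ed_e-\gamma_e\ph_e)\in C^1(L^2).
\end{equation}
We argue by continuity. Assume that on an interval $[0,t_1]\subset[0,T]\cap[0,T^*)$ we have
\begin{equation}\label{boot}
\|v\|\le1,\qquad\|Aw\|\le1,\qquad|\widehat X_n|\le2,\quad|\widehat Y_n|\le2\quad\mbox{for all }n .
\end{equation}
We will improve these bounds. When we work at level $n$ we write $r=r_n$ and $\la=\la_n$. We have $|a_e|\lesssim\la^{1/2}r^{3/2}$, and Lemma \ref{lemRellich} gives
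\begin{equation}\label{wb}
\|w\|_{\Om_n}+r\|\nabla w\|_{\Om_n}\lesssim r^2,\qquad |w|\lesssim r^{1/2}\ \mbox{ and }\ |u|\lesssim\la^{1/2}\ \mbox{ in }\Om_n .
\end{equation}
It follows that $\gamma_e$ and $\|\Psi\|_{\Om_n}$ are $O_*(r^{3/2})$. The sites of $C_n$ and $B_{n,j}$ are bounded by $C(L_nr^3)^{-1/2}$. Therefore
\begin{equation}\label{Ub}
|U|+\varrho^2|U_t|\lesssim\la^{1/2}\ \mbox{ in }Q_n,\qquad|U|+\varrho^2|U_t|\lesssim1\ \mbox{ outside }\textstyle\bigcup_nQ_n .
\end{equation}
Since $\ip{\ph_e}{\ph_{e'}}=\delta_{ee'}+O_*(r^2)$, for each site $e$ we have
\begin{equation}\label{orth}
\ip{w}{\ph_e}=O_*(r^{7/2}),\qquad\ip{v}{\ph_e}=O_*(r^{3/2}).
\end{equation}

For a low mode $e$, put $\zeta_e=a_e$ if $e$ is a site, and $\zeta_e=\ip{w}{\ph_e}$ otherwise. By \eqref{qm1}, \eqref{eqa} and \eqref{eqw},
\begin{equation}\label{zeta}
\zeta_e=O_*(r^{3/2}),\qquad\zeta_e'+i\om_e\zeta_e=O_*(r^{3/2}).
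\end{equation}
Suppose that $|\om_{e_1}+\om_{e_2}-\om_{e_3}-\om_{e_4}|^{-1}=O_*(r^2)$. One integration by parts then gives
\begin{equation}\label{osc}
\int_0^t\zeta_{e_1}\zeta_{e_2}\bar\zeta_{e_3}\bar\zeta_{e_4}\,dt'=O_*(r^8),\qquad
\int_0^t\zeta_{e_1}\zeta_{e_2}\bar\zeta_{e_3}e^{i\om_{e_4}t'}\,dt'=O_*(r^{13/2}).
\end{equation}
Finally, for three sites we have $\ph_{e_1}\ph_{e_2}\ph_{e_3}=e_1e_2e_3+O_*(r^{-1})$ in $L^2$, and $e_1e_2e_3=0$ unless they belong to the same room. With (a), this gives
\begin{equation}\label{prod}
\ph_{e_1}\ph_{e_2}\ph_{e_3}=\sum_{e'\ {\rm low}}\ip{e_1e_2e_3}{e'}\,\ph_{e'}+O_*(r^{-1})\quad\mbox{in }L^2,
\end{equation}
with coefficients $O(r^{-3})$.

\subsection{Averaging the equations for the sites.}\label{secAver}
We have $f(u)=f(U)+2|U|^2w+U^2\bar w+O_*(r^{5/2})$ in $L^2(\Om_n)$, by \eqref{wb}. We insert this in $\gamma_e$ and use \eqref{prod} and \eqref{orth}. Up to $O_*(r^{5/2})$, we find that $\gamma_e$ is a sum of $O_*(1)$ monomials $\zeta_{e_1}\zeta_{e_2}\bar\zeta_{e_3}$ with coefficients $O(r^{-3})$. Here $e_1,e_2,e_3$ are low modes of the room of $e$, and at most one of them is not a site.

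By (c) and \eqref{osc}, each monomial contributes $O_*(r^{7/2})$ to $\int_0^te^{i\om_et'}\gamma_e\,dt'$, unless its three modes are sites and $\om_{e_1}+\om_{e_2}=\om_{e_3}+\om_e$. The resonant monomials are of two kinds. The first kind adds up to
\[
a_e\sum_{e'}(2-\delta_{ee'})|a_{e'}|^2\int e^2e'^2 .
\]
The factor of $a_e$ is real. It is $O(\la)$ in $Q_n$ and $O(\la/L_n)=O(\la^{-2})$ in the other rooms. These factors are the entries of $D^X_n$ and $D^Y_n$. The second kind comes from Lemma \ref{lemRoom}\,(i). For $e=\sfp_n,\sfs_n,\sfq_n$ it gives, respectively,
\[
2\kappa r^{-3}\,\bar a_{\sfp_n}a_{\sfs_n}a_{\sfq_n},\qquad\kappa r^{-3}\,a_{\sfp_n}^2\bar a_{\sfq_n},\qquad\kappa r^{-3}\,a_{\sfp_n}^2\bar a_{\sfs_n}.
\]
After normalisation the three coefficients are all equal to $\kappa2^{-n}r^{-3}=\kappa\la$.

Thus $\widehat X_n,\widehat Y_n$ satisfy the time-integrated form of \eqref{ODE} with an error $O_*(r)$. Define $X_n,Y_n$ as their initial values plus the integrals of the resonant vector field along $\widehat X,\widehat Y$. They differ from $\widehat X_n,\widehat Y_n$ by $O_*(r)$. Since the field has Lipschitz constant $O_*(1)$, they satisfy \eqref{ODE}. The bounds \eqref{tail} and \eqref{init} follow from \eqref{boot}, \eqref{tail2} and \eqref{data}. The computation leading to \eqref{mass2} now applies on $[0,t_1]$, and it gives
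\begin{equation}\label{imp1}
|\widehat X_n|\le1+o(1),\qquad|\widehat Y_n|\le1+o(1).
\end{equation}

\subsection{The remainder in the resonant rooms.}
The nonlinear rate is large only in the rooms $Q_n$. There we need to gain a power of $\la$ over \eqref{wb}. Fix $\mu'>\mu_{\sfs}$ outside the spectrum of $-\Delta+V_Q$. Let $P_n$ be the spectral projection of $A$ on $[0,\mu'r_n^{-2}]$, and let $P_n^\perp=1-P_n$.

\begin{lemma}\label{lemLow}
Under \eqref{boot} we have $\|w\|_{Q_n}\lesssim\la^{-5}r^2$ and $\|P_nv\|_{Q_n}\lesssim\la^{-5}$.
\end{lemma}

\begin{proof}
Let $w^\flat=\sum_{e\in\cZ_n}\zeta_ee$ and $U^\flat=a_{\sfp_n}\sfp_n+a_{\sfs_n}\sfs_n+a_{\sfq_n}\sfq_n$. By (b), \eqref{wb} and \eqref{orth},
\[
\|w-w^\flat\|_{Q_n}\lesssim\la^{-12}r^2,\qquad\|w^\flat\|\lesssim r^2,\qquad\|U-U^\flat\|_{Q_n}=O_*(r^{7/2}).
\]
For $e\in\cZ_n$, \eqref{eqw} and \eqref{qm2} give
\[
i\zeta_e'=\om_e\zeta_e+\sum_{e'\in\cZ_n}H_{ee'}\zeta_{e'}+\ip{f(u)}{e}+O_*(r^{7/2}).
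\]
In $L^2(Q_n)$ we have $f(u)=f(U^\flat)+2|U^\flat|^2w^\flat+(U^\flat)^2\overline{w^\flat}+O(\la^{-11}r^2)$. The symmetric matrix $H$ and the real potential $2|U^\flat|^2$ do not change the norm of $w^\flat$. Hence
\[
\frac d{dt}\|w^\flat\|^2=2\im\ip{f(U^\flat)+(U^\flat)^2\overline{w^\flat}}{w^\flat}+O(\la^{-11}r^4).
\]
The inner product is a sum of $O_*(1)$ quartic monomials with coefficients $O(r^{-3})$, all non-resonant by (c). By \eqref{osc} its time integral is $O_*(r^5)$. As $\|w^\flat(0)\|=O_*(r^{7/2})$, we get $\|w^\flat\|\lesssim\la^{-5}r^2$, which proves the first claim.

For the second one, let $e$ be a low mode of $Q_n$. If $\om_e>\mu'r^{-2}$, then $\|P_n\ph_e\|=O_*(r^2)$ by \eqref{qm1}, so $\ip{P_nv}{e}=O_*(r^2)$. For the $O(1)$ other modes we have $\|P_n^\perp\ph_e\|=O_*(r^2)$, so $\ip{P_nv}{e}=\ip{v}{\ph_e}+O_*(r^2)$. This is $O(\la^{-5})$, by \eqref{orth} if $e$ is a site, and because $\ip{v}{\ph_e}=\zeta_e'=-i\om_e\zeta_e+O_*(r^{3/2})$ otherwise. The remaining modes are controlled by (b), since $r\|\nabla P_nv\|\lesssim1$.
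\end{proof}

\subsection{The modified energy.}

\begin{lemma}\label{lemEnergy}
Under \eqref{boot} we have $\|v\|+\|Aw\|=o(1)$.
\end{lemma}

\begin{proof}
We have $\|\Psi\|=o(1)$, and $w(0)=\sum_eO_*(r^{7/2})\ph_e$ satisfies $\|Aw(0)\|=o(1)$. By \eqref{eqw}, $\|v(0)\|=o(1)$, and it suffices to estimate $\|v\|$. The function $v$ is a mild solution of $iv_t=Av+\Psi_t$, so that $\frac d{dt}\|v\|^2=2\im\ip{\Psi_t}{v}$.

\smallskip
\noindent\textbf{Step 1. Bounded terms.}
Since $\|u_t\|_{\Om_n}=O_*(r^{-1/2})$, both $\gamma_e'$ and $\|\Psi_t\|_{\Om_n}$ are $O_*(r^{-1/2})$. By duality, the first inequality of Lemma \ref{lemRellich} yields
\begin{equation}\label{dual}
\|A^{-1/2}\Psi_t\|\lesssim\|\varrho\Psi_t\|\lesssim1 .
\end{equation}
By \eqref{orth}, the terms $a_e'd_e-\gamma_e'\ph_e$ of level $n$ contribute $O_*(r)$ to $\ip{\Psi_t}{v}$. Next,
\[
\partial_tf(u)=\partial_tf(U)+2|u|^2v+u^2\bar v+O\big((|U|+|w|)\,|w|\,|U_t|\big).
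\]
The last term is $O(|w|/\varrho^2)$ outside the rooms $Q_n$ by \eqref{Ub}, and it is $O(\la^{-4})$ in $L^2(Q_n)$ by Lemma \ref{lemLow}. So it is bounded in $L^2(\Om)$. The term $2|u|^2v$ does not contribute to the imaginary part. Outside the rooms $Q_n$ the function $u$ is bounded. In $Q_n$ it equals $U_n+O_*(r^{1/2})$, where $U_n$ is the sum of $a_e\ph_e$ over the three sites of $Q_n$. We arrive at
\begin{equation}\label{dv}
\frac d{dt}\|v\|^2=2\im\ip{\partial_tf(U)}{v}-2\im\sum_n\int_{Q_n}\overline{U_n}^{\,2}v^2+O(1).
\end{equation}

\noindent\textbf{Step 2. The source term.}
We expand $f(U)$ by \eqref{prod} and differentiate the amplitudes by \eqref{zeta}. If $e'$ is a site, we bound $\ip{\ph_{e'}}{v}$ by \eqref{orth}. Otherwise we write $\ip{\ph_{e'}}{v}=i\om_{e'}\bar\zeta_{e'}+O_*(r^{3/2})$. Up to $O_*(r)$, the contribution of level $n$ to $\ip{\partial_tf(U)}{v}$ is then a sum of $O_*(1)$ monomials $a_{e_1}a_{e_2}\bar a_{e_3}\bar\zeta_{e'}$ with constant coefficients $O_*(r^{-7})$. The four modes belong to the same room and $e'$ is not a site. By (c) and \eqref{osc}, the time integral of this contribution is $O_*(r)$.

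\smallskip
\noindent\textbf{Step 3. The quadratic term.}
By Lemma \ref{lemLow}, replacing $v$ by $P_n^\perp v$ in the integral over $Q_n$ costs $O(\la^{-4})$. For two sites $e,e'$ of $Q_n$, set $\om=(\om_e+\om_{e'})/2\le\mu_{\sfs}r^{-2}$ and introduce the symmetric bilinear forms
\[
\mathfrak t(y,z)=\int_{Q_n}\ph_e\ph_{e'}\,yz\,dx,\qquad
\mathfrak b(y,z)=\int_0^\infty\mathfrak t\big(e^{-\tau(A-\om)}P_n^\perp y,\ e^{-\tau(A-\om)}P_n^\perp z\big)\,d\tau .
\]
On the range of $P_n^\perp$ we have $A-\om\gtrsim A\gtrsim r^{-2}$. So $\|e^{-\tau(A-\om)}P_n^\perp\|\le e^{-c\tau/r^2}$ and $\|A^{1/2}e^{-\tau(A-\om)}P_n^\perp\|\lesssim\tau^{-1/2}$. As $|\ph_e\ph_{e'}|\lesssim r^{-3}$, we obtain
\begin{gather*}
|\mathfrak b(y,z)|\lesssim r^{-1}\|y\|\,\|z\|,\qquad|\mathfrak b(y,z)|\lesssim r^{-2}\|A^{-1/2}y\|\,\|z\|,\\
\mathfrak b((A-\om)y,z)+\mathfrak b(y,(A-\om)z)=\mathfrak t(P_n^\perp y,P_n^\perp z).
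\end{gather*}
Using \eqref{zeta} and \eqref{dual}, we deduce that
\[
\frac d{dt}\big(\bar a_e\bar a_{e'}\,\mathfrak b(v,v)\big)=-i\,\bar a_e\bar a_{e'}\,\mathfrak t(P_n^\perp v,P_n^\perp v)+O_*(r).
\]
To justify this for the mild solution $v$, one inserts a spectral cut-off of $A$ and removes it after integration in time. Since $\bar a_e\bar a_{e'}\mathfrak b(v,v)=O_*(r^2)$, the time integral of $\int_{Q_n}\overline{U_n}^{\,2}v^2$ is $O(\la^{-4})+O_*(r)$.

\smallskip
Integrating \eqref{dv} and summing over the levels gives $\|v\|^2\lesssim T+o(1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propRed}]
The inequalities \eqref{boot} are strict at $t=0$. The quantities involved are continuous in time, uniformly in $n$ by \eqref{tail2}. By \eqref{imp1} and Lemma \ref{lemEnergy}, they stay away from their bounds as long as \eqref{boot} holds. Hence \eqref{boot} holds on the whole of $[0,T]\cap[0,T^*)$, and so do \eqref{wb} and the conclusions of \S\ref{secAver}.
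\end{proof}

\subsection{Local well-posedness.}\label{secLocal}
\begin{proof}[Proof of Proposition \ref{propLocal}]
The embedding $D(A)\subset L^\infty$ follows from \eqref{mean}. For the rest we follow Kato \cite{Kato}. Let $m=\|Au_0\|+\|f(u_0)\|$. Consider the functions on $[0,\tau]$ such that $u(0)=u_0$, $\|u_t\|\le m+1$ and $\|Au\|\le2m+2$. They form a complete metric space for the norm of $C([0,\tau];L^2)$. For such a function, $f(u)$ is Lipschitz in time with values in $L^2$, with a constant $C=C(m)$. The solution of $iy_t=Ay+f(u)$, $y(0)=u_0$, therefore belongs to $C(D(A))\cap C^1(L^2)$, and it satisfies $\|y_t\|\le m+C\tau$ and $\|Ay\|\le2m+2C\tau$. For $\tau=\tau(m)$ small, the map $u\mapsto y$ is a contraction. Bounded solutions are unique by Gronwall's lemma in $L^2$. This gives the maximal solution and the first part of \eqref{blow}. The second part follows from the conservation of energy and from
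\[
\|Au\|\le\|u_t\|+\|u\|_{L^6}^3,\qquad\|u_t(t)\|\le\|u_t(0)\|\exp\int_0^t\|u\|_\infty^2 .\qedhere
\]
\end{proof}

\section{Conclusion.}

We have shown that strong solutions of the defocusing cubic Schr\"odinger equation can blow up in finite time in a bounded domain of $\R^3$, even with small energy and even if the boundary is smooth except at one point. Any global regularity theorem in dimension three must therefore use some information on the geometry, beyond the conservation laws and the Sobolev inequalities.

The example has two limitations. First, our domain is not Lipschitz at the origin, and the result says nothing about domains whose boundary is smooth everywhere. Second, the datum \eqref{data} contains a small seed in every room. It belongs to $D(A)$, but not to the domain of every power of $A$. Blow-up from data in $C_c^\infty(\Om)$ would presumably require a cascade which produces its own seeds.

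\end{document}
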